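\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{An explicit coloring for the generalized Ramsey number $f(n,5,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generalized Ramsey number $f(n,5,8)$ is the least number of colors in an edge-coloring of $K_n$ in which any five vertices span at least eight colors. Gomez-Leos, Heath, Parker, Schwieder, and Zerbib proved that $\frac67(n-1)\le f(n,5,8)\le n+o(n)$. We give short proofs of both bounds. For the upper bound, an explicit formula over a prime field replaces the conflict-free hypergraph matching method, and no probability is used.
\end{abstract}

\section{Introduction}

An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors, and $f(n,p,q)$ is the least number of colors in such a coloring. This function goes back to Erd\H{o}s and Shelah~\cite{Erdos}. Its systematic study began with Erd\H{o}s and Gy\'arf\'as~\cite{EG}, who showed that $q=\binom p2-p+3$ is the first value at which it grows linearly in $n$. For $p=5$ this value is $q=8$.

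Recent work on the constant in this linear growth has relied on the conflict-free hypergraph matching theorems of Delcourt and Postle~\cite{DP} and of Glock, Joos, Kim, K\"uhn, and Lichev~\cite{GJKKL}. Following Joos and Mubayi~\cite{JM}, Gomez-Leos, Heath, Parker, Schwieder, and Zerbib~\cite{GHPSZ} combined the theorem of~\cite{GJKKL} with the Local Lemma to obtain the following bound.

\begin{theorem}[\cite{GHPSZ}]\label{thm:upper}
As $n\to\infty$, $f(n,5,8)\le n+o(n)$.
\end{theorem}

Independently, Bennett, Cushman, and Dudek~\cite{BCD1} derived the bound $n+o(n)$ at the linear threshold for every $p$ from the theorem of~\cite{DP}. Theirs is the simplest earlier proof of Theorem~\ref{thm:upper} that we know. They later found the sharp result $f(n,5,8)=\frac67n+o(n)$, using both matching theorems~\cite{BCD2}. Joos, Mubayi, and Smith~\cite{JMS} have since packaged two-stage arguments like that of~\cite{GHPSZ} into a single matching theorem. Each of these routes rests on the analysis of a nibble or a random greedy process.

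We prove Theorem~\ref{thm:upper} by writing down a coloring, namely~\eqref{eq:coloring} below, and checking it by hand. The only outside results needed are quadratic reciprocity and the prime number theorem for arithmetic progressions, and they serve only to choose a prime. Our coloring is proper, so it does not recover the sharper upper bound of~\cite{BCD2}.

From here on, $p$ denotes a prime. We start from the classical coloring of the complete graph on $\F_p$ in which an edge receives the sum of its ends. It fails to be a $(5,8)$-coloring only on five-term arithmetic progressions. Passing to a progression-free set of vertices, as in Axenovich's work on $f(n,5,9)$~\cite{Axenovich}, costs too many colors. Instead, we give each vertex a second coordinate and also record the slope of each edge. Above a five-term progression, the three color repetitions become linearly dependent equations in the second coordinates, and adding a correction term to the slope makes these equations inconsistent.

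We also give a short proof of the lower bound from~\cite{GHPSZ}.

\begin{theorem}[\cite{GHPSZ}]\label{thm:lower}
For every $n\ge5$, $f(n,5,8)\ge\frac67(n-1)$.
\end{theorem}

Section~\ref{sec:LB} contains the proof of Theorem~\ref{thm:lower}. The coloring is defined in Section~\ref{sec:coloring} and verified in Section~\ref{sec:UB}. These last two sections do not depend on Section~\ref{sec:LB}.

\section{Lower bound}\label{sec:LB}

As in~\cite{GHPSZ} and~\cite{BCD2}, we count pairs consisting of a vertex and a color. Charging six pairs to a 2-colored triangle is an idea from~\cite{GHPSZ}, and the distinction between what we call open and closed triangles appears in~\cite{BCD2}. Using the two together removes the need to classify monochromatic components or to solve a linear program.

Fix a $(5,8)$-coloring of $K_n$ with $m$ colors, where $n\ge5$. Since $K_5$ has ten edges,
\begin{equation}\label{eq:repeats}
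\text{any $j$ edges that together cover at most five vertices receive at least $j-2$ colors.}
\end{equation}
If some triangle is monochromatic, then by~\eqref{eq:repeats} the edges leaving it have distinct colors, and $m\ge3(n-3)\ge n-1$. So assume that no triangle is monochromatic.

A 2-colored triangle has two \emph{legs} of the same color, which meet at its \emph{apex}, and a \emph{base} of another color. Call it \emph{closed} if some edge at the apex has the color of the base, and \emph{open} otherwise.

\begin{lemma}\label{lem:triangles}
Let $T$ and $T'$ be distinct 2-colored triangles with a common vertex.
\begin{enumerate}[(i)]
\item Any color that appears on both $T$ and $T'$ is the color of a common edge.
\item If $T$ is closed, then $T$ and $T'$ have no common edge, and hence no common color.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $T\cup T'$ has either six edges and at most three colors, or five edges and two colors. Both contradict~\eqref{eq:repeats}.

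For (ii), let $e$ be an edge at the apex of $T$ with the color of the base, and suppose that $T$ and $T'$ share an edge. If $e$ lies in $T'$, then the shared edge is a leg of $T$, and the color of $e$ contradicts (i). Otherwise $T\cup T'\cup\{e\}$ has six edges, at most five vertices, and at most three colors, contradicting~\eqref{eq:repeats}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t$ be the number of closed triangles. Each gives six pairs consisting of one of its vertices and one of its colors. By Lemma~\ref{lem:triangles}(ii), no pair arises twice, so $6t\le mn$.

Suppose that $v$ is the apex of $a_v$ closed and $b_v$ open triangles. A color used on $d\ge1$ edges at $v$ forms the legs of $\binom d2\ge d-1$ of these triangles, so at least $n-1-a_v-b_v$ colors appear at $v$. The base colors of the $b_v$ open triangles do not appear at $v$. They are distinct by Lemma~\ref{lem:triangles}(i), because an edge common to two of these triangles contains $v$. Hence $m\ge n-1-a_v$. Summing over $v$ gives
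\[
mn\ge n(n-1)-t\ge n(n-1)-\frac{mn}{6},
\]
that is, $m\ge\frac67(n-1)$.
\end{proof}

\section{Coloring by sums and slopes}\label{sec:coloring}

Let $p\equiv17\pmod{24}$ be a prime, and let $\chi$ be the quadratic character of $\F_p^*$, with its values $\pm1$ regarded as elements of $\F_p$. Since $p\equiv1\pmod 8$ and $p\equiv2\pmod 3$, quadratic reciprocity and its supplements give
\begin{equation}\label{eq:chi}
\chi(-1)=\chi(2)=1,\qquad \chi(3)=-1.
\end{equation}
Our vertex set is $V=(\F_p\setminus\{1,-1\})\times\F_p$, and we write $v=(x_v,y_v)$. The vertices with a given first coordinate form a \emph{column}. An edge $uv$ inside a column is \emph{vertical}, and its \emph{sign} is $\chi(y_u-y_v)=\chi(y_v-y_u)$. Give each edge $uv$ the color $c(uv)=(c_1(uv),c_2(uv))\in\F_p^2$, where
\begin{equation}\label{eq:coloring}
c(uv)=
\begin{cases}
\left(x_u+x_v,\ \dfrac{y_u-y_v}{x_u-x_v}+(x_u-x_v)^4\right) & \text{if } x_u\ne x_v,\\[3mm]
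\bigl(x_u+\chi(y_u-y_v),\ y_u+y_v\bigr) & \text{if } x_u=x_v.
\end{cases}
\end{equation}
Both expressions are symmetric in $u$ and $v$. The vertical edges at a vertex use the colors that would otherwise have joined it to the two omitted columns.

\begin{lemma}\label{lem:columns}
Suppose that $c(uv)=c(u'v')$ and $x_u=x_{u'}$. Then $x_v=x_{v'}$, and
\[
y_v-y_{v'}=
\begin{cases}
y_u-y_{u'} & \text{if $uv$ is not vertical,}\\
-(y_u-y_{u'}) & \text{if $uv$ is vertical.}
\end{cases}
\]
In particular, if $u=u'$ then $v=v'$, so $c$ is proper. If $u\ne u'$, then $uu'$ and $vv'$ are vertical edges of the same sign.
\end{lemma}

\begin{proof}
The quantity $c_1(uv)-x_u$ lies in $\{1,-1\}$ if $uv$ is vertical, and equals $x_v\notin\{1,-1\}$ otherwise. It takes the same value for $u'v'$. So both edges are vertical or neither is, and in either case $x_v=x_{v'}$. Comparing $c_2$ now gives $y_u+y_v=y_{u'}+y_{v'}$ if they are vertical, and $y_u-y_v=y_{u'}-y_{v'}$ if they are not.
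\end{proof}

\section{Upper bound}\label{sec:UB}

We first list the patterns that a proper coloring has to avoid. They are among the bad subgraphs identified in~\cite{GHPSZ}, and we include a proof that the list is complete.

\begin{lemma}\label{lem:bad}
If $c$ is a proper edge-coloring of $K_5$ with at most seven colors, then there is a subgraph of one of the following types:
\begin{enumerate}[(a)]
\item distinct vertices $u,v,w_1,\dots,w_k$, where $k\in\{2,3\}$, with $c(uw_i)=c(vw_{i+1})$ for all $i$ modulo $k$;
\item distinct vertices $v_1,\dots,v_5$ with
\[
c(v_1v_4)=c(v_2v_3),\qquad c(v_1v_5)=c(v_2v_4),\qquad c(v_2v_5)=c(v_3v_4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
No color appears more than twice, so we can choose three colors that appear exactly twice. Each of them misses only one vertex, so two vertices $u,v$ meet all three. Define a digraph on the set $W$ of the other three vertices by putting $w\to w'$ when $c(uw)=c(vw')$. Since $c$ is proper, there are no loops, and all in-degrees and out-degrees are at most one. Each chosen color other than $c(uv)$ gives its own arc.

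A directed cycle gives type (a). If there is none, then the digraph is a path $w_1\to w_2\to w_3$. As it has only two arcs, $c(uv)$ is a chosen color, and so it appears on an edge inside $W$. If this edge is $w_iw_{i+1}$ with $i\in\{1,2\}$, then the 4-cycle $uw_iw_{i+1}v$ alternates between two colors, which is type (a) with $k=2$. Otherwise the edge is $w_1w_3$, and $(v_1,\dots,v_5)=(w_1,v,w_2,u,w_3)$ has type (b).
\end{proof}

Theorem~\ref{thm:upper} will follow from this exact statement.

\begin{theorem}\label{thm:explicit}
For every prime $p\equiv17\pmod{24}$, formula~\eqref{eq:coloring} defines a proper $(5,8)$-coloring of $K_{p(p-2)}$ with at most $p^2$ colors.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:explicit}}

The coloring is proper by Lemma~\ref{lem:columns}, so it is enough to exclude the two types in Lemma~\ref{lem:bad}.

\textbf{Type (a).}
Suppose first that $x_u=x_v$. By Lemma~\ref{lem:columns}, the $w_i$ lie in one column, and the differences $y_{w_i}-y_{w_{i+1}}$ all equal $y_u-y_v$ or all equal $y_v-y_u$. Their sum is zero, so $k(y_u-y_v)=0$. This gives $u=v$, a contradiction.

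Now suppose that $x_u\ne x_v$. The edges $uw_i$ carry the same colors as the edges $vw_i$, so
\[
\sum_{i=1}^k\bigl(c_1(uw_i)-c_1(vw_i)\bigr)=0.
\]
If neither $uw_i$ nor $vw_i$ is vertical, then term $i$ equals $x_u-x_v$. The remaining terms come in disjoint pairs. Indeed, by Lemma~\ref{lem:columns}, $vw_i$ is vertical if and only if $uw_{i+1}$ is, and then these two edges have the same sign. In that case terms $i$ and $i+1$ add up to $c_1(uw_{i+1})-c_1(vw_i)=x_u-x_v$. So the whole sum is $r(x_u-x_v)$ for some $r\in\{1,2,3\}$, which is not zero.

\textbf{Type (b).}
Write $v_i=(x_i,y_i)$, abbreviate the edge $v_iv_j$ to $ij$, and call $|i-j|$ its \emph{span}. We are given that
\begin{equation}\label{eq:b}
c(14)=c(23),\qquad c(15)=c(24),\qquad c(25)=c(34).
\end{equation}
Apply Lemma~\ref{lem:columns} to these three equalities, matching up the endpoints in both possible ways. It shows that if an edge in one of the chains
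\[
34\leftrightarrow12\leftrightarrow45\leftrightarrow23,\qquad
13\leftrightarrow24\leftrightarrow35,\qquad
14\leftrightarrow25
\]
is vertical, then its neighbors in the chain are vertical with the same sign. Thus if one edge is vertical, all edges of the same span are vertical and have the same sign.

Note also that any solution of
\begin{equation}\label{eq:AP}
z_1+z_4=z_2+z_3,\qquad z_1+z_5=z_2+z_4,\qquad z_2+z_5=z_3+z_4
\end{equation}
is an arithmetic progression, since the equations say that $z_4-z_3=z_2-z_1=z_5-z_4=z_3-z_2$. Let $s$ be the smallest span of a vertical edge, with $s=\infty$ if there is none.

\emph{Case $s=1$.} All five vertices lie in one column. The second coordinates in~\eqref{eq:b} show that the $y_i$ satisfy~\eqref{eq:AP}, so they form a progression with some difference $d\ne0$. Then $c_1(14)=c_1(23)$ gives $\chi(3d)=\chi(d)$, contradicting~\eqref{eq:chi}.

\emph{Case $s=2$.} Here $x_1=x_3=x_5\ne x_2=x_4$. Lemma~\ref{lem:columns}, applied to the first and third equalities in~\eqref{eq:b}, gives $y_1-y_3=y_4-y_2=y_3-y_5$. Hence $y_1-y_5=2(y_4-y_2)$, and by~\eqref{eq:chi} the edges $15$ and $24$ have the same sign. Then $c_1(15)=c_1(24)$ gives $x_1=x_2$, a contradiction.

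\emph{Case $s=3$.} The edges $14$ and $25$ are vertical with the same sign, while $23$ and $34$ are not vertical. Therefore
\[
x_4-x_2=c_1(14)-c_1(25)=c_1(23)-c_1(34)=x_2-x_4.
\]
So $24$ is vertical, a contradiction.

\emph{Case $s\ge4$.} The first and third equalities in~\eqref{eq:b} give $x_3-x_1=x_4-x_2=x_5-x_3$. Hence $x_5-x_1=2(x_4-x_2)\ne0$, and no edge is vertical. So the $x_i$ satisfy~\eqref{eq:AP} and form a progression with some difference $d\ne0$. This means that
\[
c_2(ij)=\frac{y_j-y_i}{(j-i)d}+(j-i)^4d^4.
\]
By~\eqref{eq:b},
\[
4\bigl(c_2(15)-c_2(24)\bigr)-3\bigl(c_2(14)-c_2(23)\bigr)-3\bigl(c_2(25)-c_2(34)\bigr)=0.
\]
The slopes contribute to the left side $1/d$ times
\[
(y_5-y_1)-2(y_4-y_2)-(y_4-y_1)+3(y_3-y_2)-(y_5-y_2)+3(y_4-y_3),
\]
which is identically zero. The fourth powers contribute $\bigl(4(4^4-2^4)-6(3^4-1)\bigr)d^4=480d^4$, which is not zero because $480=2^5\cdot3\cdot5$ and $p\ge17$. This contradiction excludes type (b). \qed

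\subsection{Proof of Theorem~\ref{thm:upper}}

By the prime number theorem for arithmetic progressions~\cite{Davenport}, the number of primes $p\le z$ with $p\equiv17\pmod{24}$ is $(1+o(1))z/(8\log z)$. Hence the least such prime with $p\ge\sqrt n+2$ satisfies $p=(1+o(1))\sqrt n$. Since $p(p-2)\ge n$, we may restrict the coloring of Theorem~\ref{thm:explicit} to $n$ vertices. This gives $f(n,5,8)\le p^2=n+o(n)$. \qed

\end{document}
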